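\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem*{TheoremA}{Theorem A}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mH}{\mathcal{H}}

\begin{document}

\title{\bf A Short Proof of Orbital Stability of Domain Walls \\ in Coupled Gross--Pitaevskii Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Contreras, Pelinovsky, and Plum proved that domain walls of two coupled Gross--Pitaevskii
equations on the line are orbitally stable in a weighted $H^1$ space, with modulation parameters
that grow at most linearly in time. We give a short elementary proof of their theorem.
The moduli of the two components carry no more energy than the solution, and they differ from the wall
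by an $H^1$ function. They can therefore be estimated first, after which the sign-indefinite part of the energy
is harmless. The argument uses no spectral theory, compactness, or implicit function theorem.
It gives a linear stability bound and works for every value of the cut-off radius in the distance.
\end{abstract}

\section{Introduction}

A {\em domain wall} is the stationary interface between two immiscible phases, such as the
components of a binary Bose--Einstein condensate \cite{Dror}. The basic model is the coupled
Gross--Pitaevskii (GP) system
\begin{equation}\label{GP}
\left\{\begin{array}{l}
i\partial_t \psi_1=-\partial_x^2 \psi_1 + (|\psi_1|^2+\gamma|\psi_2|^2)\psi_1,\\
i\partial_t \psi_2=-\partial_x^2 \psi_2 + (\gamma|\psi_1|^2+|\psi_2|^2)\psi_2,
\end{array}\right.
\end{equation}
for $\Psi=(\psi_1,\psi_2):\R\times\R\to\C^2$, where $\gamma>1$ is fixed. Its energy is
\begin{equation}\label{energy}
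E(\Psi):=\int_\R \Big( |\psi_1'|^2+|\psi_2'|^2+\tfrac12\big(|\psi_1|^2+|\psi_2|^2-1\big)^2
+(\gamma-1)|\psi_1|^2|\psi_2|^2\Big)dx,
\end{equation}
with primes denoting derivatives in $x$. Let $\mathcal D$ be the set of $\Psi\in H^1_{\rm loc}(\R)$ such that
$(|\psi_1|,|\psi_2|)$ tends to $e_+=(1,0)$ at $+\infty$ and to $e_-=(0,1)$ at $-\infty$.
The domain wall is the solution $e^{-it}U(x)$ whose real profile $U=(u_1,u_2)\in\mathcal D$ satisfies
\begin{equation}\label{ode}
u_j''=P_ju_j,\qquad P_1:=u_1^2+\gamma u_2^2-1,\qquad P_2:=\gamma u_1^2+u_2^2-1 .
\end{equation}
It was constructed in \cite{ABCP}, and its uniqueness is treated in \cite{AS}. We use the following
properties from \cite[Theorems 2.1, 2.4, and 3.1]{ABCP}:
\begin{itemize}
\item[(a)] $u_2(x)=u_1(-x)$.
\item[(b)] $|U|^2=u_1^2+u_2^2\le 1$.
\item[(c)] $u_1'>0>u_2'$, and hence $0<u_j<1$.
\item[(d)] $U-e_\pm$ decays at some exponential rate as $x\to\pm\infty$. By \eqref{ode}, so does $U'$.
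\end{itemize}

The only other input is global well-posedness \cite{Zhid}, in the form recorded in \cite[Theorem 1.3]{ABCP}.
Every $\Psi_0\in\mathcal D\cap L^\infty(\R)$ of finite energy generates a unique global solution $\Psi(t)$ of \eqref{GP}.
This solution conserves $E$, and it is continuous in $t$ for each of the distances
\[
\rho_A(\Psi,\Phi):=\sum_{j=1,2}\Big[\|\psi_j'-\varphi_j'\|_{L^2}+\big\||\psi_j|-|\varphi_j|\big\|_{L^2}
+\|\psi_j-\varphi_j\|_{L^\infty(-A,A)}\Big],\qquad A>0.
\]

Orbital stability in $\rho_A$ was proved in \cite{ABCP} by concentration--compactness, following the treatment of the
black soliton in \cite{BGSS}. Contreras, Pelinovsky, and Plum \cite{CPP} then adapted the weighted norm of
Gravejat and Smets \cite{GS}. They work in the Hilbert space $\mH$ with norm
\begin{equation}\label{norm-H}
\|\Psi\|_{\mH}^2:=\sum_{j=1,2}\int_\R\Big(|\psi_j'|^2+(\gamma-1)(1-u_j^2)|\psi_j|^2\Big)dx,
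\end{equation}
and use the distance
\begin{equation}\label{distance-R}
\rho_R(\Psi,\Phi):=\|\Psi-\Phi\|_{\mH}+\sum_{j=1,2}\big\||\psi_j|^2-|\varphi_j|^2\big\|_{L^2(|x|\ge R)}.
\end{equation}
For $g=(\alpha,\theta_1,\theta_2)\in\R^3$, we write $|g|:=|\alpha|+|\theta_1|+|\theta_2|$ and
\[
T_g\Psi:=\big(e^{i\theta_1}\psi_1(\cdot+\alpha),\,e^{i\theta_2}\psi_2(\cdot+\alpha)\big).
\]
These maps preserve $E$, commute with the flow, and satisfy $T_gT_{\tilde g}=T_{g+\tilde g}$.
The main theorem of \cite{CPP} is the following.

\begin{Theorem}[\cite{CPP}]\label{Theorem-old}
There is $R_0>0$ such that, for all $R>R_0$ and $\varepsilon>0$, some $\delta>0$ has the following property.
If $\Psi_0\in\mathcal D\cap L^\infty(\R)$ and $\rho_R(\Psi_0,U)\le\delta$, then there is a function $g:\R\to\R^3$ with
\begin{equation}\label{old-bound}
\sup_{t\in\R}\rho_R\big(e^{it}T_{g(t)}\Psi(t),U\big)\le\varepsilon .
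\end{equation}
For small $\varepsilon$, one also has $|g(t)|\le C\varepsilon\max\{1,|t|\}$ for all $t$, with some constant $C>0$.
\end{Theorem}

\begin{remark}\label{rem-frame}
In \cite{CPP}, the bound \eqref{old-bound} is printed as $\sup_t\rho_R(\Psi(t),T_{-g(t)}U)\le\varepsilon$.
The estimate proved there is \eqref{old-bound}, in which the rotation $e^{-it}$ is removed and the weights
travel with the wall; see the decomposition (5.1) and Section 6 of that paper.
The statement has to be read in this way. Without the factor $e^{it}$, the solution $e^{-it}U$ violates the bound on
$\theta_1,\theta_2$. With the weights frozen at the origin, stability is false, as we show in Appendix A.
\end{remark}

The difficulty in Theorem \ref{Theorem-old} is that the real part of the perturbation need not belong to $L^2(\R)$,
while the exact expansion of the energy contains a sign-indefinite form in the densities.
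In \cite{CPP}, as in \cite{GPII}, the line is cut at $\pm R$. This produces a linear operator with a discontinuous potential,
whose coercivity is obtained by continuing eigenvalues as $R\to\infty$. The symmetries are then fixed by
orthogonality conditions and followed through modulation equations. Holmer, Kevrekidis, and Pelinovsky \cite{HKP} have recently
refined this scheme for scalar kinks, again with a truncated operator. A weighted spectral argument is also used in
\cite{KMM} for dark solitons of another coupled system.

The purpose of this work is to avoid that machinery. We apply the ordinary $H^1$ expansion of the energy to
$(|\psi_1|,|\psi_2|)$ instead of $\Psi$. This bounds the densities, and hence the indefinite form.
What remains of the energy controls the $\mH$ norm by the Cauchy--Schwarz inequality. The symmetries are fixed by
the values of the solution at one point, and they are reset at integer times. We obtain the following result.

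\begin{Theorem}\label{Theorem-main}
For every $\gamma>1$ and $R\ge0$, there are $\delta_0,C_0>0$ with the following property.
If $\Psi_0\in\mathcal D\cap L^\infty(\R)$ and $\rho_R(\Psi_0,U)\le\delta$ with $0<\delta\le\delta_0$, then there is
$g\in C^\infty(\R;\R^3)$ such that $g(0)=0$ and
\begin{equation}\label{main-bound}
\rho_R\big(e^{it}T_{g(t)}\Psi(t),U\big)\le C_0\delta,\qquad |\dot g(t)|\le C_0\delta\qquad\mbox{for all } t\in\R .
\end{equation}
\end{Theorem}

Theorem \ref{Theorem-old} follows on taking $\delta=\min\{\delta_0,\varepsilon/C_0\}$, which gives $|g(t)|\le\varepsilon|t|$.

\begin{remark}
Several ingredients are known, and we prove them here to keep the argument complete.
The identity \eqref{identity} is Lemma 2.1 of \cite{CPP}, and it goes back to \cite{GS}.
The fact that taking moduli lowers the energy is classical, and is used in \cite{ABCP} to identify the minimizers.
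Lemma \ref{lem-distance} has a counterpart in \cite{KMM}. Section 3 rests on Jacobi's ground state substitution,
and the nondegeneracy expressed by Lemma \ref{lem-plus} is due to \cite{ABCP}.
Bounding the drift through a localized integral is in the spirit of \cite{BGSS} and \cite[Theorem 1.5]{ABCP}.
The simplification comes from the two-step estimate in Section 4 and the recentering in Section 5.
We use no stability theorem from earlier work, nor the minimality or uniqueness of $U$.
\end{remark}

Section 2 expands the energy, and Section 3 bounds the two resulting quadratic forms from below.
The nonlinear estimate is derived in Section 4, and the modulation parameters are treated in Section 5.
Section 6 proves Theorem \ref{Theorem-main}. Appendix A justifies Remark \ref{rem-frame} and plays no role in that proof.
In Sections 2--6, constants depend only on $\gamma$, unless they carry the subscript $R$.

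\section{Expansion of the energy}

To $\Psi\in H^1_{\rm loc}(\R)$ we associate $Z=(z_1,z_2)$, $V=(v_1,v_2)$, and $\Gamma=(\eta_1,\eta_2)$ by
\[
z_j:=\psi_j-u_j,\qquad v_j:=|\psi_j|-u_j,\qquad \eta_j:=|\psi_j|^2-u_j^2=v_j(2u_j+v_j).
\]
Thus $V$ is the perturbation of the moduli, not the real part of $Z$. We set
\[
X:=\{\Psi\in H^1_{\rm loc}(\R):\ \Psi'\in L^2(\R),\ V\in L^2(\R)\},\qquad
d(\Psi):=\|Z\|_{\mH}+\|V\|_{L^2}.
\]
Let $\Psi\in X$. Since $\big||\psi_j|'\big|\le|\psi_j'|$ almost everywhere, we have $V\in H^1(\R)$, $U+V\in X$, and
\begin{equation}\label{moduli}
E(U+V)\le E(\Psi),\qquad
\|V\|_{L^\infty}^2\le\|V\|_{L^2}\|V'\|_{L^2}\le\big(\|\Psi'\|_{L^2}+\|U'\|_{L^2}\big)\|V\|_{L^2}.
\end{equation}
In particular, $\Psi\in\mathcal D\cap L^\infty(\R)$ and $\Gamma\in L^2(\R)$. Moreover $d(\Psi)<\infty$, because
$|z_j|\le|v_j|+2u_j$ and $(1-u_j^2)u_j^2$ is integrable. The set $X$ is invariant under $T_g$.
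The weights in \eqref{norm-H} are positive, so Sobolev's inequality on $(-1,1)$ gives
\begin{equation}\label{local}
\|Z\|_{L^\infty(-1,1)}\le C\,d(\Psi).
\end{equation}

The energy involves two quadratic forms. The first is
\begin{equation}\label{Q-minus}
Q_-(Z):=\sum_{j=1,2}\int_\R\big(|z_j'|^2+P_j|z_j|^2\big)dx=\|Z\|_{\mH}^2-\gamma\int_\R(1-|U|^2)|Z|^2dx .
\end{equation}
It is bounded on $\mH$, since $0\le1-|U|^2\le1-u_j^2$ by (b). The second is defined for real $V\in H^1(\R)$ by
\[
Q_+(V):=\int_\R\big(|V'|^2+V\cdot BV\big)dx,\qquad
B:=\begin{bmatrix}P_1+2u_1^2&2\gamma u_1u_2\\ 2\gamma u_1u_2&P_2+2u_2^2\end{bmatrix}.
\]
Differentiating \eqref{ode} gives $U'''=BU'$.

\begin{Lemma}\label{lem-expansion}
Every $\Psi\in X$ has finite energy, and
\begin{equation}\label{identity}
E(\Psi)-E(U)=Q_-(Z)+\frac12\int_\R\big(\eta_1^2+2\gamma\eta_1\eta_2+\eta_2^2\big)dx .
\end{equation}
If $\|V\|_{L^\infty}\le1$, then also
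\begin{equation}\label{taylor}
E(\Psi)-E(U)\ge Q_+(V)-C\|V\|_{L^\infty}\|V\|_{L^2}^2 .
\end{equation}
\end{Lemma}

\begin{proof}
The potential in \eqref{energy} is a quadratic polynomial in $|\psi_1|^2$ and $|\psi_2|^2$. Its increment from $U$ to $\Psi$ is
exactly $P_1\eta_1+P_2\eta_2+\frac12(\eta_1^2+2\gamma\eta_1\eta_2+\eta_2^2)$. By \eqref{ode},
\[
|\psi_j'|^2-(u_j')^2+P_j\eta_j=|z_j'|^2+P_j|z_j|^2+2\,(u_j'\,{\rm Re}\,z_j)' .
\]
The last term integrates to zero, because $z_j$ is bounded and $u_j'$ decays. This proves \eqref{identity}.

Now apply \eqref{identity} to $U+V$ and substitute $\eta_j=2u_jv_j+v_j^2$. The quadratic terms add up to $Q_+(V)$,
and the other terms are bounded pointwise by $C|V|^3$. Since $E(\Psi)\ge E(U+V)$, we obtain \eqref{taylor}.
\end{proof}

The next lemma allows us to work with $d$ in place of $\rho_R$.

\begin{Lemma}\label{lem-distance}
Let $R\ge0$. If $\rho_R(\Psi,U)<\infty$, then $\Psi\in X$ and $d(\Psi)\le C_R\,\rho_R(\Psi,U)$.
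If $d(\Psi)\le1$, then
\[
\rho_R(\Psi,U)\le C\,d(\Psi),\qquad E(\Psi)-E(U)\le C\,d(\Psi)^2 .
\]
\end{Lemma}

\begin{proof}
For $x\le R$, we have $|v_1|\le|z_1|$ and $1-u_1^2\ge1-u_1(R)^2>0$. For $x\ge R$, we have
$|v_1|=|\eta_1|/(|\psi_1|+u_1)\le|\eta_1|/u_1(0)$. Hence $\|v_1\|_{L^2}\le C_R\,\rho_R(\Psi,U)$, and $v_2$ is symmetric.
If $d(\Psi)\le1$, then $\|V\|_{L^\infty}\le C$ by \eqref{moduli}, so that $\|\Gamma\|_{L^2}\le C\|V\|_{L^2}$.
The last two bounds now follow from \eqref{distance-R} and \eqref{identity}.
\end{proof}

\section{Coercivity of the quadratic forms}

If $w$ is smooth and real and $h\in H^1(\R)$ has compact support, then integration by parts gives
\begin{equation}\label{jacobi}
\int_\R|(wh)'|^2dx=\int_\R\big(w^2|h'|^2-ww''|h|^2\big)dx .
\end{equation}
We use this with $w=u_j'$ for $Q_+$ and with $w=u_j$ for $Q_-$.

\begin{Lemma}\label{lem-plus}
Every real $V\in H^1(\R)$ satisfies $\|V\|_{H^1}^2\le C\big(Q_+(V)+v_1(0)^2\big)$.
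\end{Lemma}

\begin{proof}
By density, we may assume that $V$ has compact support. The bounded matrix $B$ tends to ${\rm diag}(2,\gamma-1)$ at $+\infty$ and to
${\rm diag}(\gamma-1,2)$ at $-\infty$. It is therefore uniformly positive outside some interval $I=[-\ell,\ell]$, and
\begin{equation}\label{garding}
\|V\|_{H^1}^2\le C\big(Q_+(V)+\|V\|_{L^2(I)}^2\big).
\end{equation}
By (c), we can write $v_j=u_j'h_j$. Then \eqref{jacobi} and $U'''=BU'$ give
\[
Q_+(V)=\int_\R\Big((u_1'h_1')^2+(u_2'h_2')^2+2\gamma u_1u_2|u_1'u_2'|\,(h_1-h_2)^2\Big)dx .
\]
All coefficients are positive and continuous, so $\|h_1'\|_{L^2(I)}^2+\|h_1-h_2\|_{L^2(I)}^2\le CQ_+(V)$.
Integrating $h_1'$ from the origin, we bound $\|h_1\|_{L^2(I)}^2$, and then $\|h_2\|_{L^2(I)}^2$, by $C(Q_+(V)+v_1(0)^2)$.
The same bound holds for $\|V\|_{L^2(I)}^2$, and \eqref{garding} completes the proof.
\end{proof}

\begin{Lemma}\label{lem-minus}
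Every bounded $Z\in\mH$ satisfies $\|Z\|_{\mH}^2\le C\big(Q_-(Z)+|Z(0)|^2\big)$.
\end{Lemma}

\begin{proof}
If $\chi\in C_c^\infty(\R)$ and $\chi(0)=1$, then $\chi(\cdot/k)Z\to Z$ in $\mH$ as $k\to\infty$.
Indeed, the term containing $\chi'$ has $L^2$ norm $O(k^{-1/2})$. We may therefore assume that $Z$ has compact support.
Writing $z_j=u_jh_j$, we obtain from \eqref{ode} and \eqref{jacobi} that
\[
Q_-(Z)=\|u_1h_1'\|_{L^2}^2+\|u_2h_2'\|_{L^2}^2 .
\]
Since $u_j$ is monotone and $0<u_j<1$, we have $u_j(x)\le u_j(y)/u_j(0)$ for all $y$ between $0$ and $x$.
The formula $z_j(x)=u_j(x)\big(h_j(0)+\int_0^xh_j'\,dy\big)$ and the Cauchy--Schwarz inequality then yield
\[
|Z(x)|^2\le C\big(|Z(0)|^2+|x|\,Q_-(Z)\big).
\]
Insert this into the last integral of \eqref{Q-minus}, and use the exponential decay of $1-|U|^2$.
\end{proof}

\section{The nonlinear estimate}

For $0<\mu\le1$, let $X_\mu:=\{\Psi\in X:\ E(\Psi)\le E(U)+\mu^2\}$. We measure the position and the two phases of $\Psi$ by
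\begin{equation}\label{N}
N(\Psi):=|\psi_1(0)-u_1(0)|+\big|\psi_2(0)-|\psi_2(0)|\big|\le3|Z(0)| .
\end{equation}
The condition $N(\Psi)=0$ imposes three real constraints, one for each symmetry.

\begin{Lemma}\label{lem-key}
There are $\sigma>0$ and $K\ge1$, independent of $\mu$, such that every $\Psi\in X_\mu$ with $\|V\|_{L^2}\le\sigma$ satisfies
$\|V\|_{L^\infty}\le1$ and
\begin{equation}\label{key}
d(\Psi)\le K\big(\mu+N(\Psi)\big).
\end{equation}
\end{Lemma}

\begin{proof}
We first estimate the moduli. Since $\|\Psi'\|_{L^2}^2\le E(U)+1$, the bound \eqref{moduli} gives
$\|V\|_{L^\infty}\le C\sigma^{1/2}\le1$ for small $\sigma$. By Lemma \ref{lem-plus}, \eqref{taylor}, and $|v_1(0)|\le N(\Psi)$,
\[
\|V\|_{H^1}^2\le C\big(\mu^2+\sigma^{1/2}\|V\|_{L^2}^2+N(\Psi)^2\big).
\]
We fix $\sigma$ so small that the middle term can be absorbed. Then
\[
\|V\|_{H^1}+\|\Gamma\|_{L^2}\le C\big(\mu+N(\Psi)\big).
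\]
The sign of the integral in \eqref{identity} no longer matters, because
\[
Q_-(Z)\le\mu^2+C\|\Gamma\|_{L^2}^2\le C\big(\mu+N(\Psi)\big)^2 .
\]
Moreover, $|Z(0)|\le N(\Psi)+|v_2(0)|\le C(\mu+N(\Psi))$. Lemma \ref{lem-minus} now gives
$\|Z\|_{\mH}\le C(\mu+N(\Psi))$, which proves \eqref{key}.
\end{proof}

\section{Modulation parameters}

A small symmetry transformation brings the distance back to $K\mu$.

\begin{Lemma}\label{lem-recenter}
There is $\sigma_1>0$ such that the following holds for all $\Psi\in X_\mu$ with $d(\Psi)\le\sigma_1$.
\begin{itemize}
\item[\rm(i)] If $|g|\le\sigma_1$, then $d(T_g\Psi)\le C(\mu+d(\Psi)+|g|)$.
\item[\rm(ii)] There is $g$ with $|g|\le C\,d(\Psi)$ and $d(T_g\Psi)\le K\mu$.
\end{itemize}
\end{Lemma}

\begin{proof}
Write $d=d(\Psi)$. The moduli of $T_g\Psi$ differ from $U$ by at most $d+|\alpha|\,\|U'\|_{L^2}$ in $L^2(\R)$.
Hence Lemma \ref{lem-key} applies to $T_g\Psi$ whenever $d+|g|$ is small.
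By \eqref{local}, we have $|(T_g\Psi)(0)-U(0)|\le C(d+|g|)$ for $|g|\le1$. Together with \eqref{N} and \eqref{key}, this gives (i).

On $[-1,1]$, we have $|v_1|\le Cd$ and $u_1'\ge c>0$. For $r=Cd/c\le1$, it follows that
$|\psi_1(-r)|\le u_1(0)\le|\psi_1(r)|$. Hence $|\psi_1(\alpha)|=u_1(0)$ for some $\alpha\in[-r,r]$.
By \eqref{local}, $\psi_j(\alpha)$ lies within $O(d)$ of the positive number $u_j(0)$. There are therefore
$\theta_j=O(d)$ with $e^{i\theta_j}\psi_j(\alpha)>0$. For this $g$ we have $N(T_g\Psi)=0$, and \eqref{key} gives (ii).
\end{proof}

If $\Psi(t)$ solves \eqref{GP}, then $\Phi(t)=e^{it}\Psi(t)$ solves
\begin{equation}\label{GP-rot}
i\partial_t\Phi=-\Phi''+G(\Phi),\qquad G_j(\Phi):=\big(|\varphi_j|^2+\gamma|\varphi_{3-j}|^2-1\big)\varphi_j ,
\end{equation}
and $U$ is a stationary solution of this system. By the well-posedness result quoted in the introduction, a solution
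that starts in $X_\mu$ stays in $X_\mu$. It is continuous in $(t,x)$, and the associated $V(t)$ is continuous in $L^2(\R)$.
We now show that no modulation is needed during one unit of time.

\begin{Lemma}\label{lem-step}
There is $\mu_0>0$ such that, for $\mu\le\mu_0$, every solution of \eqref{GP-rot} with $\Phi(0)\in X_\mu$ and
$d(\Phi(0))\le K\mu$ satisfies $d(\Phi(t))\le C\mu$ for $|t|\le1$.
\end{Lemma}

\begin{proof}
Fix a smooth $\chi\ge0$ with integral one and support in $|x|\le(6K)^{-2}$. Set
\[
Z(t):=\Phi(t)-U,\qquad m(t):=\int_\R\chi(x)Z(t,x)\,dx,\qquad d(t):=d(\Phi(t)).
\]
The Cauchy--Schwarz inequality gives $|Z(t,0)-m(t)|\le(6K)^{-1}\|Z'(t)\|_{L^2}\le(6K)^{-1}d(t)$.

Assume that $K\mu<\sigma$, and let $I\subset[-1,1]$ be the largest interval containing $0$ on which $\|V(t)\|_{L^2}\le\sigma$.
On $I$, the bounds \eqref{N} and \eqref{key} give $d\le K(\mu+3|m|)+\frac12d$, that is,
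\begin{equation}\label{d-m}
d(t)\le2K\big(\mu+3|m(t)|\big).
\end{equation}
Also $|\varphi_j|\le2$ for $t\in I$, and $G$ is Lipschitz on bounded sets. Testing \eqref{GP-rot} against $\chi$ and using \eqref{local}, we find
\[
|\dot m|=\Big|\int_\R\Big(-\chi''Z+\chi\,\big(G(\Phi)-G(U)\big)\Big)dx\Big|\le C\,d(t)\le C\big(\mu+|m|\big).
\]
Since $|m(0)|\le C\mu$, Gronwall's inequality and \eqref{d-m} give $\|V(t)\|_{L^2}\le d(t)\le C\mu$ on $I$.
If $C\mu_0<\sigma$, the continuity of $\|V(t)\|_{L^2}$ forces $I=[-1,1]$.
\end{proof}

\section{Proof of Theorem \ref{Theorem-main}}

Let $\rho_R(\Psi_0,U)\le\delta\le\delta_0$ and $\Phi(t)=e^{it}\Psi(t)$. By Lemma \ref{lem-distance}, there is a constant $C_R$ such that
$\Psi_0\in X_\mu$ and $d(\Psi_0)\le\mu$ for $\mu:=C_R\delta$. We take $\delta_0$ so small that all the lemmas below apply.

We claim that there are $g_k\in\R^3$, $k\in\Z$, with $g_0=0$ and
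\begin{equation}\label{induction}
d\big(T_{g_k}\Phi(k)\big)\le K\mu,\qquad |g_{k+1}-g_k|\le C\mu .
\end{equation}
The first bound holds for $k=0$. If it holds for some $k$, then Lemma \ref{lem-step}, applied to the solution $T_{g_k}\Phi(k+\cdot)$, gives
\begin{equation}\label{unit}
d\big(T_{g_k}\Phi(t)\big)\le C\mu\qquad\mbox{for }|t-k|\le1 .
\end{equation}
Applying Lemma \ref{lem-recenter}(ii) to $T_{g_k}\Phi(k+1)$ produces $g_{k+1}$ when $k\ge0$. Applying it to $T_{g_k}\Phi(k-1)$ produces
$g_{k-1}$ when $k\le0$. Each step returns to the same bound $K\mu$, so the constants do not depend on $k$. This proves the claim.

Fix a smooth function $\zeta:[0,1]\to[0,1]$ that equals $0$ near $0$ and $1$ near $1$, and define
\[
g(t):=g_k+\zeta(t-k)(g_{k+1}-g_k),\qquad k\le t\le k+1 .
\]
Then $g$ is smooth, $g(0)=0$, and $|\dot g(t)|+|g(t)-g_k|\le C\mu$ on $[k,k+1]$. By \eqref{unit} and Lemma \ref{lem-recenter}(i), we have
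$d(T_{g(t)}\Phi(t))\le C\mu$ for all $t$. Lemma \ref{lem-distance} converts this into $\rho_R(T_{g(t)}\Phi(t),U)\le C\mu$.
Since $\mu=C_R\delta$, the bounds \eqref{main-bound} follow. \qed

\appendix

\section{Failure of stability with frozen weights}

A sound wave of small energy can carry the wall arbitrarily far. For this reason, the weights in \eqref{old-bound} have to move with the wall.

\begin{TheoremA}
For all $\delta,M>0$, there are a solution $\Psi$ of \eqref{GP} and a time $t$ such that $\rho_R(\Psi(0),U)\le\delta$ for every $R\ge0$, while
$\|\Psi(t)-T_gU\|_{\mH}\ge M$ for every $g\in\R^3$.
\end{TheoremA}

\begin{proof}
Fix a small $\kappa>0$ and a real $f\in C_c^\infty(\R)$ with $f(y)=y$ for $|y|\le2$. For $L\ge1$, let $\Psi^L$ be the solution with
initial data $e^{i\omega}U$, where $\omega(x)=\kappa\sqrt L\,f(x/L)$. We have $\|\omega'\|_{L^2}\le C\kappa$ and $|\omega(x)|\le C\kappa|x|^{1/2}$.
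Hence $\rho_0(\Psi^L(0),U)\le C\kappa$ uniformly in $L$, where $\rho_0\ge\rho_R$ is the distance \eqref{distance-R} with $R=0$.
Let $g_L(t)$ be given by Theorem \ref{Theorem-main}, let $\alpha_L(t)$ be its first component, and put $a_L:=\max_{[0,L]}|\alpha_L|$.

{\em Step 1: $a_L\ge c\sqrt L$ for some $c\in(0,1)$ and all large $L$.}
Suppose instead that $a_L=o(\sqrt L)$ along a sequence $L\to\infty$. For the solution $\Psi^L$, put
\[
n_j=|\psi_j|^2,\qquad J_j={\rm Im}(\bar\psi_j\psi_j'),\qquad n=n_1+n_2-1,\qquad J=J_1+J_2 .
\]
The local conservation laws of mass and momentum are
\begin{equation}\label{laws}
\partial_tn_j+2J_j'=0,\qquad \partial_tJ+n'=\tfrac12n'''-F',\qquad F:=2|\Psi'|^2+\tfrac12n^2+(\gamma-1)n_1n_2 .
\end{equation}
They hold in the sense of distributions, as one sees by mollifying \eqref{GP} in $x$.
By energy conservation and Theorem \ref{Theorem-main}, the norms $\|\Psi^L\|_{L^\infty}$, $\|n\|_{L^2}$, $\|J\|_{L^2}$, and $\|F\|_{L^1}$
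are bounded uniformly in $t$ and $L$. The moduli stay within $C\kappa$ of $U(\cdot-\alpha_L(t))$ in $L^2(\R)$. With the Cauchy--Schwarz inequality, this gives
\begin{equation}\label{wrong-side}
\int_{x<0}(n_1+|J_1|)\,dx+\int_{x>0}(n_2+|J_2|)\,dx\le C(1+a_L)=o(\sqrt L),\qquad 0\le t\le L .
\end{equation}

The rescaled functions $\sqrt L\,(n,J)(Ls,Ly)$ are bounded in $L^\infty(0,1;L^2(\R))$, so a subsequence has a weak-$*$ limit $(p,q)$.
The rescaled terms coming from $n'''$ and $F'$ in \eqref{laws} tend to zero as distributions. Therefore
\[
\partial_sp+2\partial_yq=0,\qquad \partial_sq+\partial_yp=0,\qquad (p,q)|_{s=0}=(0,\kappa f').
\]
This system propagates at speeds $\pm\sqrt2$, so $(p,q)=(0,\kappa)$ for $|y|<\frac12$ and $0<s<1$.
On the other hand, \eqref{wrong-side} shows that $\sqrt L\,(n_1-{\bf 1}_{x>0},J_1)(Ls,Ly)$ converges to ${\bf 1}_{y>0}\,(p,q)$ as a distribution.
The conservation law for $n_1$ then gives
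\[
\partial_s({\bf 1}_{y>0}\,p)+2\partial_y({\bf 1}_{y>0}\,q)=0 .
\]
Near $y=0$, the left-hand side is $2\kappa$ times the Dirac mass at $y=0$. This is a contradiction.

{\em Step 2: time reversal.}
Choose $t_L$ such that $a:=\alpha_L(t_L)$ satisfies $|a|\ge c\sqrt L$. Let $\Psi(t)$ be the complex conjugate of
$e^{it_L}T_{g_L(t_L)}\Psi^L(t_L-t)$. This is a solution of \eqref{GP}, and $\rho_0(\Psi(0),U)\le C\kappa\le\delta$ if $\kappa$ was chosen small enough.
Up to constant phases, the components of $\Psi(t_L)$ are $e^{-i\omega(x+a)}u_j(x+a)$.

Assume that $a>0$; if $a<0$, the same argument applies to the second component. On the interval $(-a,-a+c\sqrt L)$, we have
\[
1-u_1(x)^2\ge1-u_1(0)^2,\qquad u_1(x+a)\ge u_1(0),\qquad \omega(x+a)=\kappa(x+a)/\sqrt L .
\]
The first component of $T_gU$ takes its values on one line through the origin of $\C$. Hence, for every $g$,
\[
\|\Psi(t_L)-T_gU\|_{\mH}^2\ge(\gamma-1)\big(1-u_1(0)^2\big)u_1(0)^2\,\sqrt L\,\min_{\beta\in\R}\int_0^c\sin^2(\beta+\kappa\xi)\,d\xi .
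\]
The minimum is positive and independent of $L$, so the right-hand side exceeds $M^2$ for large $L$.
\end{proof}

\end{document}
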